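\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{framework}[theorem]{Framework}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
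\newcommand{\eps}{\varepsilon}
\newcommand{\lto}{\longrightarrow}
\newcommand{\du}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\DDer}{\operatorname{\mathbb{D}er}}

\title[Non-commutative Poisson pencils and Spectral curves]{Non-commutative Poisson pencils\\ and Spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we integrate the Lenard--Magri flows of an arbitrary
pair of compatible non-commutative Poisson structures on an arbitrary
smooth algebra. This covers double Poisson brackets, double
quasi-Poisson brackets and, on free algebras, all double brackets
that are Poisson on traces. In every dimension, the pair determines a
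canonical spectral curve, and the flows on the moduli space of
representations are linear on its generalized Jacobian. No Lax
representation is assumed. In particular, the trajectories are
meromorphic, and pencils of Kronecker type are algebraically
completely integrable. We then prove that the reduced irrational
components of the general spectral curve map birationally to curves on
a Poisson surface with an anticanonical pencil, so they are of
rational, trigonometric or elliptic type.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we show that the Lenard--Magri flows of a
bi-Hamiltonian structure of non-commutative origin are always linear
flows on the Jacobian of an algebraic curve. Non-commutative origin is
meant in the sense of Kontsevich and Rosenberg~\cite{KR00}: the
structure is given once, on a smooth associative algebra, and is
thereby defined on its moduli spaces of representations of every
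dimension. Poisson structures of this kind are due to Van den
Bergh~\cite{VdB08}. \'Alvarez-C\'onsul and Fern\'andez~\cite{ACF17}
described them by homological double derivations, as the weight 1 case
of a theory whose weight 2 case gives non-commutative Courant
algebroids. We use the homological description to find out what this
origin implies for the dynamics.

Pairs of compatible Poisson brackets were introduced by
Magri~\cite{Mag78}, and their study led Dorfman~\cite{Dor87} to Dirac
structures. The Casimir functions of the members of the pencil
generate commuting flows, but in general nothing can be said about the
global nature of these flows. Any two polynomials on $\CC^3$ define a
pencil whose trajectories are their common level curves, of arbitrary
genus. Integration by theta functions normally requires an additional
input, a Lax matrix with spectral parameter~\cite{AvM80,Bea90,Gav99}.
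Starting from such data, or from a Poisson surface, one can construct
pencils~\cite{DM96,HH02,HP20}; for the $r$-matrix systems, Harnad and
Hurtubise~\cite{HH02} showed that the joint level sets of the Casimirs
are open subsets of Jacobians. Non-commutative pencils have been
constructed and studied by Mikhailov, Odesskii, Rubtsov and
Sokolov~\cite{MS00,OS06,ORS11} and by Fairon~\cite{Fai23}, among
others. As far as we know, their flows have so far been integrated only
in particular families.

We start from the non-commutative pencil alone. To every regular point
of a moduli space we attach a finite cover $\Sigma\to\PP^1$ of the
parameter line of the pencil. Our first main result
(Theorem~\ref{thm:linear}) says that \emph{the orbit of this point under
the Lenard--Magri flows is a Zariski open subset of the generalized
Jacobian of $\Sigma$, on which all these flows are translations}. Our
second main result (Theorem~\ref{thm:surface}) reverses the known
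constructions from surfaces: \emph{every reduced irrational component of
the general curve $\Sigma$ moves on a projective surface with a pencil
of Poisson structures}. Neither theorem makes any assumption on the
degrees of the brackets or on the Jordan--Kronecker type of the pencil.
Both concern the flows generated by Casimirs; we do not treat the flows
generated by eigenvalues of a recursion operator.

Our method is to turn each member of the pencil into a linear category
whose objects are the representations. The functions on $\Sigma$ are
the endomorphisms of a representation, and the Abel map sends a second
representation to the module of morphisms between the two. The category
attached to a differential tensor algebra goes back to Kleiner and
Roiter (see~\cite{Roi80}), and the curved version to
Brzezi\'nski~\cite{Brz13}. That Poisson moduli spaces are governed by
categories of Calabi--Yau dimension 1 is a theme of~\cite{HP20,KTV21}.
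The sheaves of kernels of a pencil are basic in the work of Gelfand and
Zakharevich~\cite{GZ00,Zak99}, and the idea of obtaining a surface from
a 2-form of rank 2 on a family of curves is
Hurtubise's~\cite{Hur96}. The new ingredient is that, for a
non-commutative pencil, the sheaf of kernels carries a commutative
multiplication, whose invertible modules parametrize the orbit.

Once the notation is fixed (Section~\ref{sec:notation}), we define
non-commutative Poisson pencils and their flows
(Section~\ref{sec:basics}). We then construct the category and its
parallel transport (Section~\ref{sec:category}), which we use to
linearize the flows (Section~\ref{sec:linear}) and to construct the
Poisson surface (Section~\ref{sec:surface}). We end with applications
to finite-dimensional algebras and an obstruction to non-commutative
lifts (Section~\ref{sec:examples}).

\section{Notation and Conventions}
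\label{sec:notation}

We work over $\CC$. We fix $R=\bigoplus_i\CC e_i$, spanned by finitely
many orthogonal idempotents, and a \emph{smooth} $R$-algebra $A$. Thus
$A$ is finitely generated and $\Omega^1_RA$ is projective over
$A^\e=A\otimes A^{\mathrm{op}}$.

The $A$-module structures on a fixed finite-dimensional $R$-module form
a smooth affine scheme $\Rep$. It is acted on by the group $G$ of
$R$-linear automorphisms, with Lie algebra $\fg$. A tangent vector at
$V\in\Rep$ is an $R$-linear derivation $A\to\End V$. For $s\in\fg$, we
denote by $s_V$ the tangent vector $a\mapsto V(a)s-sV(a)$. A covector at
$V$ is \emph{basic} if it annihilates every $s_V$.

For a bivector field $\pi$, Poisson or not, we put
$\langle\gamma,\pi^\sharp\alpha\rangle=\pi(\alpha,\gamma)$. Its
Lichnerowicz derivation $\delta$ is the derivation of degree 1 of the
algebra of polyvector fields given on functions and vector fields by
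\[
(\delta F)(\alpha)=\langle\du F,\pi^\sharp\alpha\rangle,\qquad
\delta X=-L_X\pi .
\]
In particular, for functions $H$ and $C$,
\begin{equation}\label{eq:Cartan}
(\delta X)(\du H,\du C)=(\pi^\sharp\du H)(XC)-(\pi^\sharp\du C)(XH)
-X\big(\pi(\du H,\du C)\big).
\end{equation}

The letter $\eps$ denotes a variable with $\eps^2=0$. For a holomorphic
function of $t$, we write $V(t+\eps)=V(t)+\eps\dot V(t)$. Casimir
functions are local and holomorphic. A \emph{curve} is a projective
scheme of pure dimension 1, possibly reducible or non-reduced. Its
\emph{Jacobian} is the identity component of its Picard scheme, a
commutative algebraic group with Lie algebra $H^1(\cO)$. We identify
algebraic and analytic coherent sheaves on curves.

\section{Basics on non-commutative Poisson pencils}
\label{sec:basics}

\subsection{Double derivations and polyvector fields}

Let $D=\DDer_RA$ be the bimodule of $R$-linear double derivations, which
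is finitely generated and projective. Let $T=\bigoplus_kT_k$ be its
tensor algebra over $A$, with $T_1=D$. The \emph{gauge element} is
$\Delta=\sum_i\Delta_i\in D$, where
$\Delta_i(a)=ae_i\otimes e_i-e_i\otimes e_ia$. We denote by $\{-,-\}$
the double Schouten--Nijenhuis bracket of $T$ followed by
multiplication.

\begin{proposition}[{\cite[\S\S 2.4, 3.2, 3.3 and 7]{VdB08}}]
\label{prop:VdB}
Let $P\in T_2$ and $\partial=\{P,-\}$.
\begin{enumerate}
\item[\textup{(i)}] The bracket $\{-,-\}$ vanishes when its first
argument is a graded commutator. The map $\partial$ is an $R$-linear
derivation of $T$ of degree $1$, and
$\partial^2=\{\tfrac12\{P,P\},-\}$.
\item[\textup{(ii)}] $\partial\Delta=0$. If $\beta\in T_2$ commutes with
$R$, then $\{\Delta\beta,-\}\equiv\pm[\beta,-]$ modulo the ideal
$(\Delta)$, with a universal sign.
\item[\textup{(iii)}] There is a homomorphism of graded algebras
$u\mapsto\hat u$ from $T$ to the $G$-equivariant matrices of polyvector
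fields on $\Rep$, with $\hat a(V)=V(a)$ for $a\in A$. The entries of
$\hat\Delta$ span the vector fields $s_V$. Moreover,
$\widehat{\partial u}=\delta\hat u$, where $\delta$ is the Lichnerowicz
derivation of $\pi=\pm\Tr\hat P$.
\end{enumerate}
\end{proposition}

Part (ii) follows by the Leibniz rule from Van den Bergh's formula
$ue_i\otimes e_i-e_i\otimes e_iu$ for the double bracket of $\Delta_i$
and $u\in T$. We always take for $\pi$ the sign that makes (iii) true.

By smoothness, $T_V\Rep=D\otimes_{A^\e}\End V$. Hence the entries of the
matrices $\hat\xi$, for $\xi\in D$, span the tangent spaces, and we can
identify
\begin{equation}\label{eq:cotangent}
T_V^*\Rep=\Hom_{A^\e}(D,\End V),\qquad
\alpha(\xi)=\langle\alpha,\hat\xi\rangle .
\end{equation}
A covector $\alpha$ is basic if and only if $\alpha(\Delta)=0$.

\subsection{Non-commutative Poisson pencils}

Let $\Pi=T/(\Delta)$ be Crawley-Boevey's preprojective algebra of
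$A$~\cite{CB99}. Given $P_0,P_1\in T_2$ and
$\lambda=(\lambda_0,\lambda_1)\in\CC^2$, put
$P_\lambda=\lambda_0P_0+\lambda_1P_1$. By
Proposition~\ref{prop:VdB}(ii), $\partial_\lambda=\{P_\lambda,-\}$
descends to $\Pi$.

\begin{definition}\label{def:pencil}
The family $(P_\lambda)$ is a \emph{non-commutative Poisson pencil} if
there are elements $\beta_\lambda\in\Pi_2$, homogeneous quadratic in
$\lambda$, such that on $\Pi$,
\begin{equation}\label{eq:curved}
\partial_\lambda^2=[\beta_\lambda,-],\qquad
\partial_\lambda\beta_\lambda=0 .
\end{equation}
\end{definition}

This condition includes the usual notions of compatibility. Since $A$
is smooth, all double brackets on $A$ come from elements of
$T_2$~\cite[Proposition 4.1.2]{VdB08}.

\begin{proposition}\label{prop:sources}
The family $(P_\lambda)$ is a non-commutative Poisson pencil in each of
the following cases, where $\equiv$ means equality modulo graded
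commutators.
\begin{enumerate}
\item[\textup{(i)}] Double Poisson pencils:
$\{P_\lambda,P_\lambda\}\equiv0$.
\item[\textup{(ii)}] Double quasi-Poisson pencils:
$\{P_\lambda,P_\lambda\}\equiv\sum_iq_i(\lambda)\Delta_i^3$, with
$q_i(\lambda)\in\CC$.
\item[\textup{(iii)}] $R=\CC$, the algebra $A$ is free on at least two
generators, and the bracket induced by $P_\lambda$ on $A/[A,A]$
satisfies the Jacobi identity for all $\lambda$.
\end{enumerate}
\end{proposition}

In (i) and (ii) we can take $\beta_\lambda=0$, by
Proposition~\ref{prop:VdB}. Part (iii) needs some invariant theory and is
proved in Appendix~\ref{app}.

We will work in the following setting.

\begin{framework}\label{fw}
Let $(P_\lambda)$ be a non-commutative Poisson pencil on $A$. Fix a
dimension vector, and let $U\subset\Rep$ be an irreducible component of
the locus of simple representations, or of the locus of stable
representations for a character of $G$. Let $M=U/G$. Then $M$ is a
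smooth variety, $U\to M$ is a principal $G/\CC^*$-bundle, and
$\End_AV=\CC$ for $V\in U$. We write $\pi_\lambda$ for the bivector
fields induced by $P_\lambda$ on $\Rep$ and on $M$. Let $r$ be the
largest rank of any $\pi_\lambda$ at any point of $M$, and put
\[
n=\dim M-r+1 .
\]
A point $x\in M$ is \emph{regular} if $\pi_\lambda(x)$ has rank $r$ for
some $\lambda$, and \emph{Kronecker} if it has rank $r$ for all
$\lambda\neq0$.
\end{framework}

The regular points form a dense Zariski open set. Each $\pi_\lambda$ is
Poisson on $M$. Indeed, by \eqref{eq:curved}, for basic covectors
$\alpha,\gamma$ at $V$, the derivation
$F\mapsto(\delta^2F)(\alpha,\gamma)$ has the form $s_V$, so it
annihilates invariant functions.

\subsection{Lenard--Magri fields}

\begin{definition}
An \emph{elementary Lenard--Magri field} is a vector field
$\pi_\mu^\sharp\du C$, where $C$ is a Casimir of $\pi_\lambda$ on an
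open subset of $M$ on which $\pi_\lambda$ has rank $r$, and $\mu\in\CC^2$.
A \emph{Lenard--Magri field} is a vector field $\pi_\mu^\sharp\du H$,
where $H$ is a holomorphic function of finitely many such Casimirs, for
possibly different $\lambda$. The \emph{orbit} of a regular point is the
set of points reached from it along chains of integral curves of these
fields.
\end{definition}

Let $x$ be regular. We view the pencil as a map of vector bundles on
$\PP^1$,
\[
\pi^\sharp\colon T^*_xM\otimes\cO(-1)\lto T_xM\otimes\cO .
\]
Its kernel is a subbundle
\[
\cN=\cN_x\cong\bigoplus_{i=1}^{n-1}\cO(-k_i-1),\qquad k_i\geq0 .
\]
The $k_i$ are the \emph{Kronecker indices} of the pencil at $x$. We put
$g=\sum_i k_i=\dim H^1(\cN)$, and define linear maps
\[
H^1(\cN)\stackrel{\iota}{\lto}T_xM\stackrel{\sigma}{\lto}
H^0(\cN^\vee(-1))
\]
as follows. The map $\sigma$ is given by the pairing of vectors and
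covectors. A \v Cech 1-cocycle in $\cN$ is the coboundary of a unique
cochain $(\gamma^j)$ in $T^*_xM\otimes\cO(-1)$. The sections
$\pi^\sharp\gamma^j$ glue to a constant vector, which is by definition
the value of $\iota$.

We will use the following special classes. Suppose that $\pi_\lambda(x)$
has rank $r$, and parametrize the pencil as $\pi_\lambda+z\pi_\mu$, with
$\mu$ independent of $\lambda$. Cover $\PP^1$ by a small disc $D^+$
around $z=0$ and by $D^-=\{z\neq0\}$. Extend
$\alpha\in\ker\pi^\sharp_\lambda(x)$ to a section $\nu$ of $\cN$ over
$D^+$, and let $[\alpha/z]\in H^1(\cN)$ be the class of $\nu/z$. Then
\begin{equation}\label{eq:gamma}
\frac{\nu}{z}=\gamma^--\gamma^+,\qquad \gamma^-=\frac{\alpha}{z},\qquad
\gamma^+=\frac{\alpha-\nu}{z},\qquad
\iota[\alpha/z]=\pi^\sharp\gamma^\pm=\pi_\mu^\sharp\alpha ,
\end{equation}
where $\gamma^\pm$ is holomorphic on $D^\pm$.

\begin{lemma}[cf. \cite{Bol92,Zak99}]\label{lem:linalg}
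Let $x$ be regular.
\begin{enumerate}
\item[\textup{(i)}] The map $\iota$ is injective. Its image is spanned by
the values at $x$ of the elementary Lenard--Magri fields.
\item[\textup{(ii)}] The map $\sigma$ is surjective, and $\sigma\iota=0$.
\item[\textup{(iii)}] If $x$ is Kronecker, then $2g=r$ and
$\ker\sigma=\im\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all $\pi^\sharp\gamma^j$ vanish, then $(\gamma^j)$ is a cochain in
$\cN$, so $\iota$ is injective. The classes $[\alpha/z]$ span
$H^1(\cN)$ by Serre duality, because a section of
$\cN^\vee\otimes\omega_{\PP^1}$ with infinitely many zeros is zero. Each
$\alpha$ as above is the differential of a Casimir, by the Frobenius
theorem. This proves (i).

By skew-symmetry, the kernel of the surjection
$T_xM\otimes\cO\to\cN^\vee(-1)$ contains $\im\pi^\sharp$, so
$\sigma\iota=0$. These two sheaves have the same rank, and
$H^1(\im\pi^\sharp)=0$ because $H^1(\cO(-1))=0$. So the kernel has no
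$H^1$, which gives (ii). If $x$ is Kronecker, the two sheaves are equal.
Comparing degrees, $\dim M=2g+n-1$. Since $h^0(\cN^\vee(-1))=g+n-1$,
(iii) follows.
\end{proof}

In particular, the Casimirs in the above definition are locally constant
along orbits.

\section{The category of a non-commutative Poisson structure}
\label{sec:category}

In this section we fix $\lambda\in\CC^2$, and write $\partial,\beta,\pi$
for $\partial_\lambda,\beta_\lambda,\pi_\lambda$.

\subsection{Definition of the category}

For finite-dimensional representations $V$ and $W$, of any dimensions,
put
\[
\cC(V,W)=\Hom_R(V,W)\oplus\Hom_{A^\e}(D,\Hom(V,W)).
\]
Since $D$ is projective, these spaces form a vector bundle as $V$ and $W$
vary.

\begin{definition}
A \emph{morphism} $f\colon V\to W$ is an element
$f=(f_0,f_1)\in\cC(V,W)$ such that, for all $a\in A$,
\begin{equation}\label{eq:morphism}
W(a)f_0-f_0V(a)=f_1(\partial a),\qquad f_1(\Delta)=0 .
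\end{equation}
The space of morphisms is denoted $\Hom_\lambda(V,W)$.
\end{definition}

For morphisms $f\colon V\to V'$ and $h\colon V'\to V''$, the rule
$\xi\eta\mapsto h_1(\xi)f_1(\eta)$ defines a bimodule map
$h\otimes f\colon\Pi_2\to\Hom(V,V'')$. Three composable morphisms
similarly define a map on $\Pi_3$. We set
\begin{equation}\label{eq:composition}
\begin{aligned}
(hf)_0&=h_0f_0-(h\otimes f)(\beta),\\
(hf)_1(\xi)&=h_0f_1(\xi)+h_1(\xi)f_0+(h\otimes f)(\partial\xi).
\end{aligned}
\end{equation}

\begin{lemma}[cf. \cite{Roi80,Brz13}]
These formulae define a $\CC$-linear category, with identities
$1=(\mathrm{Id},0)$. The same holds for representations with
coefficients in any commutative $\CC$-algebra, compatibly with base
change.
\end{lemma}

\begin{proof}
The map $(hf)_1$ is a bimodule map, by \eqref{eq:morphism} and the rules
$\partial(a\xi)=(\partial a)\xi+a\,\partial\xi$ and
$\partial(\xi a)=(\partial\xi)a-\xi\,\partial a$. It annihilates
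$\Delta$, since $\partial\Delta=0$. Furthermore,
\[
(hf)_1(\partial a)=a\,h_0f_0-h_0f_0\,a+(h\otimes f)([\beta,a])
=a\,(hf)_0-(hf)_0\,a,
\]
so $hf$ is a morphism. For three composable morphisms, we expand both
products using \eqref{eq:composition}. The terms containing one of
$k_0,h_0,f_0$ cancel, leaving
\begin{align*}
\big((kh)f-k(hf)\big)_0&=-(k\otimes h\otimes f)(\partial\beta),\\
\big((kh)f-k(hf)\big)_1(\xi)&=(k\otimes h\otimes f)
(\partial^2\xi-[\beta,\xi]).
\end{align*}
Both vanish by \eqref{eq:curved}.
\end{proof}

The morphisms of the form $(f_0,0)$ are exactly the homomorphisms of
$A$-modules.

\subsection{The pairing}

By \eqref{eq:cotangent}, $\cC(V,V)=\fg\oplus T^*_V\Rep$. On this space we
define a map to $T_V\Rep$ and a skew-symmetric pairing by
\[
\rho(f)=\pi^\sharp f_1-(f_0)_V,\qquad
B_V(f,h)=\langle h_1,\rho(f)\rangle+\langle f_1,(h_0)_V\rangle .
\]
The equations \eqref{eq:morphism} say that $\rho(f)=0$ and that $f_1$ is
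basic. Therefore $\End_\lambda V=\ker B_V$. If $V\in U$ lies over
$x\in M$, then $f\mapsto f_1$ gives an exact sequence
\begin{equation}\label{eq:End}
0\lto\CC\lto\End_\lambda V\lto\ker\pi^\sharp(x)\lto0 .
\end{equation}

The spaces $\cC(V,W)$ and $\cC(W,V)$ are the off-diagonal blocks of
$\cC(V\oplus W,V\oplus W)$. By invariance under rescaling of $W$, the
form $B_{V\oplus W}$ pairs each of these blocks only with the other one.
So $\Hom_\lambda(V,W)$ and $\Hom_\lambda(W,V)$ are the two kernels of the
pairing between the blocks.

\begin{lemma}\label{lem:dB}
Let $f,h\in\End_\lambda V$, for any $V\in\Rep$. Extend them arbitrarily
to local sections of $\fg\oplus T^*\Rep$. Then the differential at $V$ of
the function $B(f,h)$ is $(hf-fh)_1$.
\end{lemma}

\begin{proof}
The differential is independent of the extensions, because
$f,h\in\ker B_V$. Take $f_0$ and $h_0$ constant, and let $X_f$ and $X_h$
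be the vector fields that they generate. For any vector field $X$, the
terms with $L_Xf_1$ and $L_Xh_1$ vanish at $V$, so there
\[
X\big(B(f,h)\big)=(L_X\pi)(f_1,h_1)-\langle h_1,[X,X_f]\rangle
+\langle f_1,[X,X_h]\rangle .
\]
Apply this to the entries of $\hat\xi$. By
Proposition~\ref{prop:VdB}(iii), the first term is
$(h\otimes f-f\otimes h)(\partial\xi)$. Equivariance gives
$L_{X_f}\hat\xi=\hat\xi f_0-f_0\hat\xi$, so the second term is
$h_1(\xi)f_0-f_0h_1(\xi)$. Likewise the third is
$h_0f_1(\xi)-f_1(\xi)h_0$. The sum is $(hf-fh)_1(\xi)$.
\end{proof}

The next result is an associative form of the commutativity of generic
coadjoint stabilizers~\cite{DV69}.

\begin{lemma}\label{lem:commutative}
If $V\in U$ lies over a point where $\pi$ has rank $r$, then
$\End_\lambda V$ is a commutative algebra of dimension $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:End}, $\ker B$ is a vector bundle of rank $n$ near $V$.
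Extend $f$ and $h$ to sections of it. Then $B(f,h)=0$ identically, so
$(hf-fh)_1=0$ by Lemma~\ref{lem:dB}. Thus $hf-fh$ is a scalar. Its trace
in the regular representation vanishes, so it is zero.
\end{proof}

\subsection{Parallel transport}

Let $V(t)$ be a holomorphic family of representations over a disc
centred at $0$. The next two lemmas hold, with the same proofs, when all
the data, including $\lambda$, depend holomorphically on further
parameters.

\begin{lemma}\label{lem:transport}
Let $e(t)\in\End_\lambda V(t)$ be idempotents, and let
$\tau(t)\colon V(t)\to V(t+\eps)$ be morphisms over $\CC[\eps]$ equal to
$e(t)$ modulo $\eps$, all holomorphic in $t$. Then there is a holomorphic
family of morphisms $f(t)\colon V(0)\to V(t)$ such that
\[
f(0)=e(0),\qquad f(t+\eps)=e(t+\eps)\,\tau(t)\,f(t).
\]
The same holds with all arrows reversed.
\end{lemma}

\begin{proof}
Choose generators $\xi_j$ of $D$. A morphism $f\colon V(0)\to V(t)$ is
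determined by the matrices $f_0$ and $f_1(\xi_j)$, which we view as a
point of a fixed vector space. The morphisms with $e(t)f=f$ are the
solutions of a linear system with holomorphic coefficients. Let $\cK$ be
the analytic space of pairs $(t,f)$ defined by this system.

By \eqref{eq:composition}, on $\cK$ we have
$e(t+\eps)\tau(t)f=f+\eps K(t)f$, for a holomorphic matrix $K(t)$. This
composite is a morphism $V(0)\to V(t+\eps)$ fixed by $e(t+\eps)$.
Applying this to the universal morphism over $\cK$, we see that the
vector field $(1,K(t)f)$ preserves the ideal of $\cK$. Hence the solution
of the linear equation $\dot f=K(t)f$, $f(0)=e(0)$, stays in $\cK$.
\end{proof}

\begin{lemma}\label{lem:flow}
Suppose that $\dot V(t)=\rho(c(t))$, where $c(t)\in\cC(V(t),V(t))$ is
holomorphic and $c_1(t)$ is basic.
\begin{enumerate}
\item[\textup{(i)}] There are isomorphisms $f(t)\colon V(0)\to V(t)$,
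holomorphic in $t$, such that $f(0)=1$ and
$f(t+\eps)=(1+\eps c(t))f(t)$.
\item[\textup{(ii)}] Suppose that $V(t)\in U$, and let $C$ be a Casimir
of $\pi$ defined near the image of this path in $M$. Then, via
\eqref{eq:End}, conjugation by $f(t)$ takes $\du C(V(0))$ to
$\du C(V(t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:morphism}, $1+\eps c$ is a morphism $V(t)\to V(t+\eps)$,
with inverse $1-\eps c$. Lemma~\ref{lem:transport}, with $e=1$, gives
$f(t)$ and morphisms $f'(t)$ in the opposite direction. The composite
$f'f$ has derivative zero, so $f'f=1$. Then $1-ff'$ is a holomorphic
family of idempotents vanishing at $t=0$. It equals its own square, so it
vanishes to infinite order, hence identically. This proves (i).

For (ii), lift $\du C$ to a holomorphic family
$\alpha(t)\in\End_\lambda V(t)$. At a given $t$, choose a local function
$H$ on $M$ with $\du H=c_1$ at that point. The second component of
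$(1+\eps c)\alpha(1-\eps c)$, evaluated at $\xi$, is
\[
\alpha_1(\xi)+\eps\big([c_0,\alpha_1(\xi)]+[c_1(\xi),\alpha_0]
+(\delta\hat\xi)(\du H,\du C)\big).
\]
We have $\pi(\du H,\du C)=0$ and $\pi^\sharp\du C=(\alpha_0)_V$, and the
matrix-valued functions $\hat\xi H$ and $\hat\xi C$ are equivariant. So
\eqref{eq:Cartan} gives
\[
(\delta\hat\xi)(\du H,\du C)=(\pi^\sharp c_1)(\hat\xi C)
-[c_1(\xi),\alpha_0].
\]
The coefficient of $\eps$ is therefore $\rho(c)(\hat\xi C)$, which is the
derivative of $\alpha_1(\xi)$ with respect to $t$. Thus
$(1+\eps c)\alpha(t)(1-\eps c)$ and $\alpha(t+\eps)$ differ by a scalar,
and $f^{-1}\alpha f$ is constant modulo scalars.
\end{proof}

\section{Spectral curves and linearization of the flows}
\label{sec:linear}

\subsection{The spectral curve}

We now let $\lambda$ vary. The formulae \eqref{eq:morphism} and
\eqref{eq:composition} are compatible with multiplying $\lambda$ by a
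non-zero scalar and dividing all second components by that scalar. So
the equations \eqref{eq:morphism} define a coherent subsheaf
\begin{equation}\label{eq:sheaf}
\cH(V,W)\subset\big(\Hom_R(V,W)\otimes\cO\big)\oplus
\big(\Hom_{A^\e}(D,\Hom(V,W))\otimes\cO(-1)\big)
\end{equation}
on $\PP^1$, and \eqref{eq:composition} defines an $\cO$-bilinear
composition of these sheaves.

Let $V\in U$ lie over a regular point $x$, and put $\cE_V=\cH(V,V)$. This
is a locally free $\cO$-algebra of rank $n$. By
Lemma~\ref{lem:commutative}, its general fibre is commutative, so it is
commutative. As in \eqref{eq:End}, $\cE_V/\cO=\cN_x$, and the condition
$\Tr f_0=0$ gives a splitting of vector bundles
\begin{equation}\label{eq:splitting}
\cE_V\cong\cO\oplus\bigoplus_{i=1}^{n-1}\cO(-k_i-1).
\end{equation}

\begin{definition}
The \emph{spectral curve} at $x$ is the finite flat cover of degree $n$
\[
p\colon\Sigma_x=\operatorname{Spec}_{\PP^1}\cE_V\lto\PP^1 .
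\]
\end{definition}

It depends only on $x$, up to canonical isomorphism. By
\eqref{eq:splitting}, $H^0(\cO_{\Sigma_x})=\CC$ and
$H^1(\cO_{\Sigma_x})=H^1(\cN_x)$. So $\Sigma_x$ is connected, of
arithmetic genus $g$. Let $J$ be its Jacobian.

\subsection{The Abel map}

We say that $W\in U$ is \emph{locally isomorphic} to $V$ if every point
of $\PP^1$ has an analytic neighbourhood on which $\cH(V,W)$ has an
invertible holomorphic section. Then $W$ also lies over a regular point,
and $\cH(V,W)$ is an invertible $\cE_V$-module. So it defines a line
bundle $L(W)$ on $\Sigma_x$. Conjugation by local isomorphisms gives an
isomorphism $\cE_W\cong\cE_V$, independent of choices because $\cE_V$ is
commutative. We use it to identify these algebras. In this way,
Lemma~\ref{lem:linalg} gives injective maps
\[
\iota_W\colon H^1(\cO_{\Sigma_x})\lto T_{[W]}M .
\]

\begin{lemma}\label{lem:injective}
If $W$ and $W'$ are locally isomorphic to $V$ and $L(W)\cong L(W')$, then
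$W$ and $W'$ are isomorphic $A$-modules.
\end{lemma}

\begin{proof}
Let $\psi\colon\cH(V,W)\to\cH(V,W')$ be an isomorphism of
$\cE_V$-modules. For a local isomorphism $f\colon V\to W$, the composite
$\psi(f)f^{-1}$ is invertible and independent of $f$. So we obtain an
invertible global section of $\cH(W,W')$. By \eqref{eq:sheaf}, the second
components of this section and of its inverse vanish, and their first
components are constant. Hence they are inverse homomorphisms of
$A$-modules.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $W(t)\in U$ be a lift of an integral curve of an elementary
Lenard--Magri field $X$, with $W(0)$ locally isomorphic to $V$. Define
$u$ by $\iota_{W(0)}u=X([W(0)])$. Then, for small $t$, the representation
$W(t)$ is locally isomorphic to $V$, and
\[
L(W(t))\cong L(W(0))\otimes\exp(tu).
\]
Moreover, $\iota_{W(t)}^{-1}X'([W(t)])$ is constant, for every elementary
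Lenard--Magri field $X'$ defined near $[W(0)]$.
\end{lemma}

\begin{proof}
Write $X=\pi_\mu^\sharp\du C$, where $C$ is a Casimir of $\pi_\lambda$.
We may assume that $\mu$ is independent of $\lambda$, as otherwise $X=0$.
Since $\pi_\lambda+z\pi_\mu$ has constant rank near $z=t=0$, we can
extend $\alpha=\du C([W(t)])$ to a section $\nu(z,t)$ of its kernel.
Define $\gamma^\pm(z,t)$ by \eqref{eq:gamma}, and view these as basic
covectors at $W(t)$. The vector $\dot W-\pi^\sharp\gamma^\pm$ is tangent
to the $G$-orbit. So there are holomorphic
$c^\pm=(c_0^\pm,\gamma^\pm)$, for $z\in D^\pm$, with
$\dot W=\rho(c^\pm)$.

Lemma~\ref{lem:flow}(i) gives isomorphisms
$f^\pm(z,t)\colon W(0)\to W(t)$. They exist for all $z\in D^\pm$,
including the values where the rank of the pencil drops, because they
solve linear equations. Hence $W(t)$ is locally isomorphic to $V$. The
line bundle $L(W(t))\otimes L(W(0))^{-1}$ has transition function
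$h=(f^+)^{-1}f^-$, and
\[
\dot h=bh,\qquad b=(f^+)^{-1}(c^--c^+)f^+ .
\]
By commutativity, $h=\exp\int_0^tb\,\du t$. Modulo scalars,
$b=(f^+)^{-1}\nu f^+/z$. The numerator is holomorphic on $D^+$, and by
Lemma~\ref{lem:flow}(ii) its value at $z=0$ is $\du C([W(0)])$. So the
class of $b$ in $H^1(\cE_V)=H^1(\cN_x)$ is $u$, for every $t$. This
proves the formula.

Finally, by \eqref{eq:gamma}, the class $\iota_{W(t)}^{-1}X'$ is
determined by the differential of a Casimir at one fixed point of
$\PP^1$. It is constant by Lemma~\ref{lem:flow}(ii), applied to $f^+$ or
$f^-$ at that point.
\end{proof}

\subsection{The linearization theorem}

\begin{theorem}\label{thm:linear}
In Framework~\ref{fw}, let $x\in M$ be regular, and let $J$ be the
Jacobian of the spectral curve $\Sigma_x$. There are a Zariski open
neighbourhood $J^\circ$ of the origin of $J$ and an injective morphism
with injective differential
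\[
\varphi\colon J^\circ\lto M,\qquad\varphi(0)=x,
\]
with the following properties.
\begin{enumerate}
\item[\textup{(i)}] The image of $\varphi$ is the orbit of $x$.
\item[\textup{(ii)}] Every Lenard--Magri field corresponds under
$\varphi$, locally on $J^\circ$, to a translation-invariant vector field
on $J$.
\end{enumerate}
In particular, the trajectories of the Lenard--Magri fields through $x$
have the form $t\mapsto\varphi(\exp(tu))$, and extend meromorphically to
all $t\in\CC$.
\end{theorem}

\begin{proof}
Let $Z\subset J\times M$ be the set of pairs $(L,[W])$ such that $W$ is
locally isomorphic to $V$ and $L(W)\cong L$.

\begin{claim}
The set $Z$ is constructible.
\end{claim}

\begin{proof}
A pair $(L,[W])$ lies in $Z$ if and only if $[W]$ is regular and there
are $\cE_V$-linear maps
\[
\psi\colon p_*L\to\cH(V,W),\qquad\psi'\colon p_*L^{-1}\to\cH(W,V)
\]
such that $\psi'(l')\psi(l)=l'l$ in $\cE_V$, for all local sections
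$l,l'$. Necessity is clear. Conversely, let $l$ be a local generator.
Then $e=\psi(l)\psi'(l^{-1})$ is an idempotent of $\cE_W$ with
$e\,\cE_We\cong\cE_V$. Both algebras have rank $n$, so $e=1$, and
$\psi(l)$ is an isomorphism.

Since $H^0(\cO_{\Sigma_x})=\CC$, there is a Poincar\'e bundle on
$\Sigma_x\times J$. Hence the pairs of maps from $p_*L^{\pm1}$ to the
vector bundles in \eqref{eq:sheaf} form a scheme of finite type over
$J\times U$. The conditions on $\psi$ and $\psi'$ are closed, so
Chevalley's theorem applies.
\end{proof}

By Lemma~\ref{lem:injective}, $Z$ is the graph of an injective map
$\varphi\colon J^\circ\to M$, where $J^\circ\subset J$ is constructible.
Let $(L,[W])\in Z$. By Lemma~\ref{lem:linalg}(i), there are elementary
Lenard--Magri fields $X_1,\dots,X_g$ near $[W]$ such that the classes
$u_i=\iota_W^{-1}X_i([W])$ form a basis of $H^1(\cO_{\Sigma_x})$. Follow
these fields in turn, for small times $t_1,\dots,t_g$. By both parts of
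Lemma~\ref{lem:linear}, we arrive at the point
\[
\varphi\big(L\otimes\exp(t_1u_1+\cdots+t_gu_g)\big).
\]
So $J^\circ$ is open in the analytic topology, and $\varphi$ is
holomorphic, with differential $\iota_W$ at $L$. Being constructible,
$J^\circ$ is Zariski open. A holomorphic map with constructible graph
between smooth varieties is a morphism, so $\varphi$ is a morphism.

Lemma~\ref{lem:linear} gives (ii) for elementary fields. A general
Lenard--Magri field is a linear combination of elementary ones, with
coefficients that are locally constant along $\varphi$, by
Lemma~\ref{lem:linalg}(ii). So (ii) holds in general. The same arguments
apply at every regular point. Therefore the set of points locally
isomorphic to $V$ meets every integral curve in an open and closed
subset, along which $L(W)$ stays in one coset of $J$. Thus
$\varphi(J^\circ)$ is a union of orbits. Their preimages are open and
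$J^\circ$ is connected, so there is only one.
\end{proof}

\begin{remark}
The flows of a Lenard--Magri chain are included. Suppose that
$C(z)=\sum_kz^kC_k$ is a convergent family of Casimirs of
$\pi_\lambda+z\pi_\mu$ near a regular point. Cauchy's formula, on a small
circle where the rank is $r$, expresses the Hamiltonian fields of the
$C_k$ as integrals of elementary Lenard--Magri fields. So they are
translation-invariant too.
\end{remark}

We will use twice the following standard fact. If the leaves of an
algebraic foliation are algebraic, then there is a dominant rational map
whose general fibres are the closures of the general
leaves~\cite[Lemma 3.2]{AD13}.

\begin{corollary}\label{cor:aci}
There is a rational map from $M$ whose general fibres are the closures of
the orbits, and hence are birational to the Jacobians of the spectral
curves. If $M$ has a Kronecker point, this map is an algebraically
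completely integrable system, in the following sense. For general
$\lambda$, its general fibres are Lagrangian in the symplectic leaves of
$\pi_\lambda$, and the Hamiltonian fields of all functions on the base
are translation-invariant on these fibres.
\end{corollary}

\begin{proof}
On a dense open set, the spaces $\im\iota$ form an algebraic subbundle of
$TM$. By Theorem~\ref{thm:linear}, it is a foliation with algebraic
leaves. The Kronecker points form an open set. At such a point,
$\im\iota=\ker\sigma$ is the annihilator of the differentials of the
Casimirs. So a function on the base is locally a function $H$ of
Casimirs, and $\pi_\lambda^\sharp\du H$ is a Lenard--Magri field. These
fields are tangent to the fibres, so the fibres are coisotropic. They
have dimension $r/2$, by Lemma~\ref{lem:linalg}(iii).
\end{proof}

\section{Spectral curves and Poisson surfaces}
\label{sec:surface}

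\subsection{The canonical 1-form}

By generic flatness, the curves $\Sigma_x$ form a family over a dense
open subset of $M$. We introduce the following setting.

\begin{framework}\label{fw2}
In Framework~\ref{fw}, choose an irreducible component of the general
spectral curve along which that curve is generically reduced. Its
normalizations form a smooth projective family $\cY\to M'$, with
connected fibres $Y_x$, over an irreducible variety $M'$ \'etale over
$M$. We shrink $M'$ whenever necessary. Let $d$ be the degree of the map
$\lambda\colon Y_x\to\PP^1$, and $g_Y$ the genus of $Y_x$. We assume that
\[
g_Y+d\geq3 .
\]
This holds whenever $g_Y>0$, and implies $d\geq2$.
\end{framework}

Let $\cY^\circ\subset\cY$ be a dense open set, \'etale over
$M\times\PP^1$, whose points $y$ satisfy two conditions. If $y$ lies over
$(x,\lambda)$, then $\pi_\lambda(x)$ has rank $r$, and $y$ maps to a
reduced point of the fibre of $\Sigma_x\to\PP^1$. For $V\in U$ over $x$,
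the point $y$ defines an idempotent $e_y\in\End_\lambda V$ such that
\begin{equation}\label{eq:idempotent}
e_y\End_\lambda V=\CC e_y .
\end{equation}
Put $\theta_y=(e_y)_1$. This covector is non-zero, because $e_y$ is not a
scalar. So $\theta$ is a nowhere vanishing 1-form along the fibres
$\cY^\circ_\lambda$ of $\cY^\circ\to\PP^1$, with values in $\cO(-1)$.

For $y,y'\in\cY^\circ_\lambda$, with representations $V,V'$, we write
$y\sim y'$ if there are morphisms $f\colon V\to V'$ and
$f'\colon V'\to V$ such that $f'f=e_y$ and $ff'=e_{y'}$. This is an
equivalence relation with constructible graph.

\begin{lemma}\label{lem:theta}
Fix $\lambda$.
\begin{enumerate}
\item[\textup{(i)}] On any subvariety of
$\cY^\circ_\lambda\times\cY^\circ_\lambda$ contained in the graph of
$\sim$, the two pull-backs of $\theta$ agree at a general point.
\item[\textup{(ii)}] A connected holomorphic curve in $\cY^\circ_\lambda$
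on which $\theta$ vanishes lies in one equivalence class.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a general point of the subvariety, choose $V,V',f,f'$
holomorphically. View $f$ and $f'$ as endomorphisms of $V\oplus V'$. Then
$B(f,f')=0$ identically. By Lemma~\ref{lem:dB}, the covector
$(f'f-ff')_1=(\theta_y,-\theta_{y'})$ annihilates the tangent vectors of
the family. This proves (i).

Part (ii) is local. Let $V(t)$ and $e(t)$ be the representations and
idempotents along the curve. Fix $t$, and consider the pairing between
the two off-diagonal blocks for $V(t)\oplus V(t+\eps)$. The element
$e(t)$ of one kernel extends over $\CC[\eps]$ if and only if the
derivative of $B(e(t),k)$ vanishes for every $k$ in the other kernel,
that is, for every $k\in\End_\lambda V(t)$. By Lemma~\ref{lem:dB}, this
derivative is $-\langle(e(t)k)_1,\dot V\rangle$. By
\eqref{eq:idempotent}, it is a multiple of
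$\langle\theta,\dot V\rangle=0$.

So $e(t)$ extends to a morphism $\tau(t)\colon V(t)\to V(t+\eps)$. It
solves a linear system of constant rank, so we can choose it holomorphic
in $t$. The same holds in the opposite direction. Apply
Lemma~\ref{lem:transport}, and multiply by the idempotents on both sides.
We obtain morphisms $f(t)$ and $f'(t)$ with
\[
f'f=s(t)e(0),\qquad ff'=s'(t)e(t),\qquad s(0)=s'(0)=1,
\]
where $s$ and $s'$ are scalar functions, by \eqref{eq:idempotent}.
Computing $ff'f$ in two ways gives $s=s'$. Dividing $f$ by $s$, we get
$y(t)\sim y(0)$ for small $t$.
\end{proof}

The differential $\du\lambda$ of the projection to $\PP^1$ has values in
$\cO(2)$. So $\theta\wedge\du\lambda$ is a rational 2-form on $\cY$ with
values in $\cO(1)$.

\begin{lemma}\label{lem:quotient}
There are a smooth projective surface $S$ with a morphism
$\lambda\colon S\to\PP^1$, a dominant rational map
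$q\colon\cY\dashrightarrow S$ over $\PP^1$, and a rational section
$\Omega$ of $\omega_S\otimes\lambda^*\cO(1)$, such that
\[
q^*\Omega=\theta\wedge\du\lambda .
\]
For general $x$, the restriction of $q$ to $Y_x$ is birational onto its
image.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:theta}(i), $\theta$ vanishes on the equivalence class
of a point $y$. So this constructible set has codimension at least 1 in
$\cY^\circ_\lambda$. By Lemma~\ref{lem:theta}(ii), it contains the germ
of hypersurface swept out from $y$ by the flows of a local frame of
$\ker\theta$. This germ is therefore an algebraic integral manifold of
$\theta$. So the equations $\du\lambda=\theta=0$ define a foliation of
codimension 2 with algebraic leaves, each contained in one class.

Let $q$ be the corresponding rational map. The function $\lambda$ factors
through $q$, and we choose a model $S$ on which it is a morphism. Let
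$\cY'\subset\cY^\circ$ be a dense open set on which $q$ is smooth, with
irreducible fibres. Fix a non-zero rational relative 1-form $\theta_0$ on
$S$ with values in $\cO(-1)$. Then $\theta=\phi\,q^*\theta_0$, for a
rational function $\phi$ on $\cY$. Lemma~\ref{lem:theta}(i), applied to
$\cY'\times_S\cY'$, shows that $\phi$ is constant on the general fibres
of $q$. Hence $\theta$, and with it $\theta\wedge\du\lambda$, descends to
$S$.

Finally, suppose that $y,y'\in Y_x\cap\cY'$ have the same image. Then
$y\sim y'$, and we can take $V=V'$. By Lemma~\ref{lem:commutative},
$e_y=f'f=ff'=e_{y'}$, so $y=y'$.
\end{proof}

For $v\in T_xM$, contract $\theta\wedge\du\lambda$ with a lift of $v$,
and restrict to $Y_x$. This gives a rational section
$s_v=\langle\theta,v\rangle\,\du\lambda$ of
$\omega_{Y_x}(1)=\omega_{Y_x}\otimes\lambda^*\cO(1)$.

\begin{lemma}\label{lem:sections}
For general $x$, every regular section of $\omega_{Y_x}(1)$ has the form
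$s_v$. Consequently, the $s_v$ span a space of dimension at least $2$,
and $\theta\wedge\du\lambda$ does not vanish along any prime divisor of
$\cY$ that dominates $M'$.
\end{lemma}

\begin{proof}
Let $s$ be a regular section. By duality for the finite map
$Y_x\to\PP^1$, the trace $\phi\mapsto\Tr(\phi s/\du\lambda)$ is a map of
sheaves $\lambda_*\cO_{Y_x}\to\cO(-1)$. Compose it with
$\cE_V\to\lambda_*\cO_{Y_x}$. The composite annihilates $\cO$, so it is a
section of $\cN_x^\vee(-1)$. By Lemma~\ref{lem:linalg}(ii), it equals
$\sigma(v)$ for some $v$. Evaluating at $e_y$, we get $s=s_v$.

The line bundle $\omega_{Y_x}(1)$ has degree $2g_Y-2+d\geq2g_Y$. So it
has no base points, and its space of sections has dimension
$g_Y+d-1\geq2$. If $\theta\wedge\du\lambda$ vanished along a divisor
dominating $M'$, all the $s_v$ would have a common zero.
\end{proof}

\subsection{The anticanonical pencil}

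\begin{theorem}\label{thm:surface}
In Framework~\ref{fw2}, the surface $S$ of Lemma~\ref{lem:quotient} can
be chosen so that $q$ is a morphism and $\Omega$ has no zeros.
Consequently:
\begin{enumerate}
\item[\textup{(i)}] $S$ carries the pencil of Poisson structures
$\Omega^{-1}\cdot\lambda^*H^0(\cO(1))\subset H^0(S,\omega_S^{-1})$.
\item[\textup{(ii)}] The curves $Y_x$ map birationally onto curves in
$S$, which stay fixed along the Lenard--Magri flows.
\item[\textup{(iii)}] Each component of a general fibre of $S\to\PP^1$,
with the poles of $\theta$ removed, is isomorphic to $\CC$, to $\CC^*$ or
to an elliptic curve, in such a way that $\theta$ is an invariant
$1$-form.
\end{enumerate}
Suppose moreover that $M$ has a Kronecker point and that the general
spectral curve is smooth. Then the general orbits are open in the fibres
of $x\mapsto q(\Sigma_x)$. So $M$ is birationally fibred by the Jacobians
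of a family of curves on $S$ of dimension $g+n-1$.
\end{theorem}

\begin{proof}
The indeterminacy locus of $q$ has codimension at least 2, so it does not
dominate $M'$. Thus, for any model $S$, we may assume that $q$ is a
morphism. Let $\Gamma=q(Y_x)$, for general $x$.

By Lemma~\ref{lem:quotient}, $s_v=0$ if and only if the normal
displacement of $\Gamma$ defined by $v$ is zero. So, by
Lemma~\ref{lem:sections}, the curves $\Gamma$ move in a family of
dimension at least 2. Hence two distinct members pass through a general
point of $S$, and $\Gamma^2>0$. If all the curves pass through one point,
we blow it up. This decreases $\Gamma^2$, so after finitely many steps no
divisor of $\cY$ dominating $M'$ is mapped to a point.

Write the divisor of $\Omega$ as $Z=Z_+-Z_-$, with $Z_\pm$ effective and
without common components. It is linearly equivalent to $K_S+F$, where
$F$ is a fibre of $\lambda$.

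\begin{claim}
The general curve $\Gamma$ is disjoint from $Z_+$.
\end{claim}

\begin{proof}
Otherwise, some prime divisor of $\cY$ dominating $M'$ is mapped into a
component of $Z_+$. It is not mapped to a point, so it dominates that
component. Then $q^*\Omega$ vanishes along it, contrary to
Lemma~\ref{lem:sections}.
\end{proof}

Suppose that $Z_+\neq0$. By the Hodge index theorem, $Z_+^2<0$, and
$E^2<0$ for every component $E$ of $Z_+$. Since $Z\cdot Z_+\leq Z_+^2$,
some such component has $Z\cdot E<0$. Then
\[
K_S\cdot E=Z\cdot E-F\cdot E<0 ,
\]
so $E$ is a $(-1)$-curve. It follows that $F\cdot E=Z\cdot E+1\leq0$, so
$E$ lies in a fibre of $\lambda$. Contract $E$. The map $\lambda$ is
still a morphism, and $\Gamma$ is still disjoint from the zeros of
$\Omega$, with $\Gamma^2>0$. After finitely many contractions, $Z_+=0$.

Part (i) is now immediate. Part (ii) follows from
Lemma~\ref{lem:quotient}, and from the vanishing of $s_v$ for
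$v\in\im\iota\subset\ker\sigma$. On a component of a general fibre,
$\theta$ is a rational 1-form without zeros. So either the component has
genus 1 and $\theta$ is regular, or it has genus 0 and $\theta$ has one
double pole or two simple poles. This gives (iii).

If $\Sigma_x$ is smooth, then $Y_x=\Sigma_x$, and the $e_y$ span the
general fibre of $\cE_V$. So $s_v=0$ if and only if $\sigma(v)=0$. The
last assertion now follows from Lemma~\ref{lem:linalg}(iii).
\end{proof}

The three cases in (iii) are the rational, trigonometric and elliptic
types familiar from $r$-matrix systems~\cite{HH02}.

\section{Examples}
\label{sec:examples}

\subsection{Pencils from finite-dimensional algebras}

Let $\fa$ be a finite-dimensional vector space, and $A$ its tensor
algebra. Every associative product on $\fa$ defines a linear double
Poisson bracket on $A$ (see, e.g.,~\cite{ORS11}). On the space $M=\fa^*$
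of one-dimensional representations, it induces the Lie--Poisson bracket
of the commutator. We obtain a double Poisson pencil from any two
compatible associative products, that is, products whose sum is
associative~\cite{OS06}. We also obtain one from a single product and any
$\chi\in\fa^*$, by applying the automorphisms $a\mapsto a+z\chi(a)$ of
$A$. The latter induces the argument shift pencil on $\fa^*$. So
Theorem~\ref{thm:linear} gives the following.

\begin{corollary}
The argument shift flows of every finite-dimensional associative algebra
linearize on generalized Jacobians at all regular points. So do the
Lenard--Magri flows of every pair of compatible associative products.
\end{corollary}

No semisimplicity is needed. Here $\cN_x$ is the sheaf of coadjoint
stabilizers. Up to a constant factor, \eqref{eq:composition} restricts on
it to the product of $\fa$ defined by the linear part of $P_\lambda$. The
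algebra $\cE_V$ is obtained by adjoining a unit.

\begin{example}
Let $\fa$ be the algebra of $N\times N$ matrices, identified with its
dual, and let $x$ and $\chi$ be general. The centralizers of the matrices
$x+z\chi$ form the structure sheaf of the smooth plane curve
$\det(x+z\chi-w)=0$, and $\cN_x$ is the ideal of its $N$ points over
$z=\infty$. So $\Sigma_x$ is obtained from this curve and a copy of
$\PP^1$ by identifying all their points over $\infty$. Its arithmetic
genus is $N(N-1)/2$. We recover the generalized Jacobian found by
Gavrilov~\cite{Gav99} from the Lax equation.
\end{example}

\subsection{Pencils without non-commutative lifts}

Given polynomials $F_0,F_1$ on $\CC^3$, define a Poisson pencil by
\[
\pi_\lambda(\alpha,\gamma)\,\du x_1\wedge\du x_2\wedge\du x_3
=\alpha\wedge\gamma\wedge\du(\lambda_0F_0+\lambda_1F_1).
\]
If $F_0$ and $F_1$ are independent, the general orbits are the components
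of their common level curves. Suppose that these have genus at least 2,
as for $F_0=x_3$ and $F_1=x_2^2-x_1^5$. Then they are not birational to
algebraic groups. By Theorem~\ref{thm:linear}, this pencil is not induced
by any non-commutative Poisson pencil, on any smooth algebra, in any
dimension. In particular, Theorem~\ref{thm:linear} has no analogue for
arbitrary algebraic Poisson pencils, even of Kronecker type.

\appendix
\section{Proof of Proposition \ref{prop:sources}(iii)}
\label{app}

Let $A=\CC\langle x_1,\dots,x_m\rangle$, with $m\geq2$. Then $T$ is the
free graded algebra on the $x_i$ and the dual double derivations $\xi_i$,
and $\Delta=\pm\sum_i(x_i\xi_i-\xi_ix_i)$. Let $\Phi\in T_3$ be one of the
three coefficients of the quadratic polynomial
$\frac12\{P_\lambda,P_\lambda\}$.

\begin{claim}\label{claim:ideal}
Modulo graded commutators, $\Phi\equiv\Delta b$ for some $b\in T_2$.
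\end{claim}

\begin{proof}
Consider representations of dimension $N$, where $N\geq5$ exceeds the
length of every word in $\Phi$. Then $\Rep$ is an affine space, and the
non-simple locus has codimension $(m-1)(N-1)\geq4$. Let $\Theta$ be the
module of vector fields on $\Rep$, and $\fp=\fg/\CC$. The infinitesimal
action gives a Koszul complex of free modules
\[
0\lto S^3\fp\otimes\cO\lto S^2\fp\otimes\Theta\lto
\fp\otimes\Lambda^2\Theta\lto\Lambda^3\Theta .
\]
On the simple locus it is exact, and the cokernel $Q$ of its last map is
the pull-back of the bundle of trivectors on the moduli space. By the
acyclicity lemma of Peskine and Szpiro, the complex is exact everywhere.
So $Q$ has projective dimension at most 3, and its associated points have
codimension at most 3. They lie in the simple locus, where $Q$ is locally
free. Hence $Q$ is torsion-free.

By hypothesis, $\Tr\hat\Phi$ vanishes on triples of differentials of
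traces. The traces generate the invariant functions~\cite{Pro76}, so
their differentials span the basic covectors at simple points. Therefore
the image of $\Tr\hat\Phi$ in $Q$ is zero. In other words,
\[
\Tr\hat\Phi=\Tr(\hat\Delta\,\mathbf b)
\]
for a matrix $\mathbf b$ of bivector fields. Since $G$ is reductive, we
can take $\mathbf b$ equivariant. Since $\Delta$ is homogeneous, we can
also assume that no term on the right has degree larger than the lengths
of the words in $\Phi$.

We now use the fundamental theorems on matrix
invariants~\cite{Pro76}, which extend to odd matrices by polarization.
The first says that $\mathbf b$ is a linear combination of words in the
$\hat x_i,\hat\xi_i$, multiplied by products of traces of such words. The
second says that, in degrees at most $N$, there are no relations among
traces of non-empty words other than graded cyclicity and graded
commutativity. Comparing the terms with a single trace proves the claim.
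\end{proof}

By Claim~\ref{claim:ideal} and Proposition~\ref{prop:VdB}, there are
$\beta_\lambda\in\Pi_2$, quadratic in $\lambda$, with
$\partial_\lambda^2=[\beta_\lambda,-]$ on $\Pi$. Computing
$\partial_\lambda^3x_1$ in two ways, we find
$[\partial_\lambda\beta_\lambda,x_1]=0$.

Order the words by length and then lexicographically, with $x_m$ the
largest letter. The leading word $x_m\xi_m$ of $\Delta$ has no overlap
with itself. So the words that do not contain it form a basis of $\Pi$.
As $m\geq2$, left and right multiplication by $x_1$ take basis words to
basis words. Hence an element of $\Pi$ that commutes with $x_1$ is a
polynomial in $x_1$, just as in the free algebra. Since
$\partial_\lambda\beta_\lambda$ lies in $\Pi_3$, it is zero. This proves
\eqref{eq:curved}. \qed

\end{document}
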